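\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AR}{\widetilde{R}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\degen}{\unrhd}

\title{A Short Proof of Matrix Multiplication Bounds, Square and Rectangular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, valid over every field, of all the matrix multiplication bounds of [Vassilevska Williams, Xu, Xu, Zhou, SODA 2024], including $\omega\le 2.371552$ and $\alpha\ge 0.321334$. The proof reaches the stronger bounds obtained in 2026 by OpenAI and by Uzna\'nski:
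\begin{center}
$\omega(1,\kappa,1)\le 1+\kappa+\frac1{4\kappa}$, \quad and hence \quad $\omega\le \frac94$ and $\alpha\ge\frac12$.
\end{center}
Earlier proofs of this curve use Strassen's spectral theorem and analyze a system of concavity and tripling inequalities. We replace these by a single inequality between asymptotic ranks, applied greedily along a lattice path.
\end{abstract}

\section{Introduction}

How many arithmetic operations does it take to multiply an $n^{e_1}\times n^{e_2}$ matrix by an $n^{e_2}\times n^{e_3}$ matrix? The exponent of $n$ in the answer is denoted $\omega(e_1,e_2,e_3)$. The square case $\omega=\omega(1,1,1)$ has been studied ever since Strassen \cite{Str69} showed that $\omega<3$. Two other constants come from rectangular products. The dual exponent $\alpha$ is the largest $\kappa$ with $\omega(1,\kappa,1)=2$. The solution $\mu$ of $\omega(1,\mu,1)=1+2\mu$ determines the running time of Zwick's shortest paths algorithm \cite{Zwi02}.

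Vassilevska Williams, Xu, Xu and Zhou \cite{VXXZ24} proved that
\begin{equation}\label{eq:old}
\omega\le 2.371552,\qquad \alpha\ge 0.321334,\qquad \mu\le 0.527661,
\end{equation}
together with the bounds on $\omega(1,\kappa,1)$ listed in Table~\ref{tab}. Their proof refines the laser method \cite{CW90,DWZ23} and ends with a large numerical optimization.

In 2026, OpenAI \cite{OAI26a} proved $\omega\le 9/4$ over $\mathbb C$ by a different method, based on polynomial multiplication. Uzna\'nski \cite{Uzn26} extended it to rectangular products, and Amanov, van den Berg and Zuiddam \cite{ABZ26} obtained the same bounds over all fields. Theirs is the simplest route to all of Table~\ref{tab} that we know of. This paper gives a simpler one.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Over every field, for all real $u,v,w>0$,
\[
\omega(wu,\,uv,\,vw)\le \frac{(u+v+w)^2}{4}.
\]
\end{theorem}

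Section~\ref{sec:num} reads off \eqref{eq:old} and Table~\ref{tab} from this formula. The bound itself is that of \cite{Uzn26,ABZ26} in other coordinates. Our contribution is its proof, which assumes only the basic properties of tensor rank and of $\omega(\cdot,\cdot,\cdot)$ recalled in Section~\ref{sec:prelim}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\kappa$ & Theorem~\ref{thm:main} & \cite{VXXZ24}\\ \hline
0.321334 & 2 & 2\\
0.33 & 2 & 2.000100\\
0.34 & 2 & 2.000600\\
0.35 & 2 & 2.001363\\
0.40 & 2 & 2.009541\\
0.45 & 2 & 2.023788\\
0.50 & 2 & 2.042994\\
0.527661 & 2.0015 & 2.055322\\
0.55 & 2.0046 & 2.066134\\
0.60 & 2.0167 & 2.092631\\
0.65 & 2.0347 & 2.121734\\
0.70 & 2.0572 & 2.153048\\ \hline
\end{tabular}\qquad
\begin{tabular}{|c|c|c|}
\hline
$\kappa$ & Theorem~\ref{thm:main} & \cite{VXXZ24}\\ \hline
0.75 & 2.0834 & 2.186210\\
0.80 & 2.1125 & 2.220929\\
0.85 & 2.1442 & 2.256984\\
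0.90 & 2.1778 & 2.294209\\
0.95 & 2.2132 & 2.332440\\
1.00 & 2.25 & 2.371552\\
1.10 & 2.3273 & 2.452056\\
1.20 & 2.4084 & 2.535063\\
1.50 & 2.6667 & 2.794941\\
2.00 & 3.125 & 3.250385\\
2.50 & 3.6 & 3.720468\\
3.00 & 4.0834 & 4.198809\\ \hline
\end{tabular}
\caption{Upper bounds on $\omega(1,\kappa,1)$. The values from Theorem~\ref{thm:main} are rounded up.}\label{tab}
\end{table}

\paragraph{Related Work.} The square bound $\omega\le9/4$ has several other recent proofs. Li \cite{Li26} gives a streamlined exposition, Pass \cite{Pas26} gives a constructive proof, and Do\u{g}an, Lysikov, Sakabe and Walter \cite{DLSW26} work with tensor values. So the spectral theorem was already known to be avoidable in the square case. The square bound alone does not imply the bound on $\alpha$ in \eqref{eq:old}.

\section{Technical Overview}

\subsection{Overview of Previous Work}

Polynomial multiplication is cheap, by interpolation. The approach of \cite{OAI26a} shows that it nevertheless yields large matrix products. In the rectangular setting, the argument of \cite{Uzn26} has five steps.
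\begin{enumerate}
\item Strassen's spectral theorem \cite{Str88} reduces the problem to bounding each point of the asymptotic spectrum.
\item Blocks that share one group of variables are separated by a degeneration. Multinomial counting turns this into a power-sum inequality for spectral points.
\item Two degenerations of polynomial multiplication give a concavity inequality and a tripling inequality.
\item A further degeneration gives continuous scaling limits of the resulting functions.
\item The slopes and offsets of these limits yield a constraint on three angles, and Wolstenholme's trigonometric inequality converts it into an exponent bound.
\end{enumerate}
The treatment in \cite{ABZ26} is also built on the spectral theorem, separation, concavity and tripling, and follows \cite{Uzn26} for rectangular shapes.

\subsection{Our Simplifications}

We keep two ideas of \cite{OAI26a}: the use of polynomial multiplication, and the separating degeneration of step 2. Our Lemma~\ref{lem:untwist} is a form of the latter. Its proof follows \cite{ABZ26,Li26}, and its name comes from \cite{Li26}. The rest of the argument changes as follows.

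\paragraph{One splitting.} A single telescoping sum replaces both concavity and tripling. It splits $m$ polynomial products with a common factor into $m+2$ blocks (Claim~\ref{cl:split}). The underlying exact sequence is of a kind familiar from matrix pencils and vector bundles on the projective line. A catalytic version of the case $(a,b,c)=(2,1,1)$ appears as an example in \cite[\S1.2.3]{ABZ26}.

\paragraph{A multiplicative inequality.} Among the $m+2$ blocks, one differs from the others. In the mirror image of the splitting, the two kinds of block trade roles. When the two splittings are multiplied, the exceptional blocks make up for each other. The resulting \emph{exchange inequality} (Proposition~\ref{prop:ex}) involves only tensor products and no power sums. We can therefore work with asymptotic rank directly, and step 1 disappears.

\paragraph{A greedy path.} We increase three polynomial lengths one unit at a time. A weighted product of exchange inequalities shows that at every point one of the three possible moves is good. The gains telescope, and it does not matter where the path goes. This replaces steps 4 and 5, and handles all matrix shapes at once. To our knowledge, the exchange inequality and the greedy path are new.

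\section{Preliminaries}\label{sec:prelim}

\subsection{Tensors and Asymptotic Rank}

Fix any field $\F$. A tensor is a trilinear form in three groups of variables $X,Y,Z$. Equivalently, it is a bilinear map whose outputs are indexed by $Z$. We ignore unused variables, and write $S\cong T$ if $S$ and $T$ differ by invertible linear substitutions within the groups. We write $ST$ for the Kronecker product and $T^k$ for the $k$-th Kronecker power. Let $\ang r=\sum_{i=1}^r x_iy_iz_i$, so that $\ang rT$ is the direct sum of $r$ copies of $T$.

We write $T\ge S$ (\emph{restriction}) if linear substitutions within the groups turn $T$ into $S$. We write $T\degen S$ (\emph{degeneration}) if such substitutions with coefficients in $\F[\eps,\eps^{-1}]$ turn $T$ into $S+O(\eps)$. Restrictions are degenerations, and both kinds of relation can be multiplied. The \emph{rank} $R(T)$ is the least $r$ with $\ang r\ge T$. The \emph{asymptotic rank} is $\AR(T)=\lim_k R(T^k)^{1/k}$. It satisfies
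\[
\AR(T)\le R(T),\qquad \AR(ST)\le\AR(S)\AR(T),\qquad \AR(T^k)=\AR(T)^k .
\]
The next two facts go back to Bini \cite{Bin80} and Sch\"onhage \cite{Sch81}.

\begin{lemma}\label{lem:basic}
\textup{(i)} If $T\degen S$, then $\AR(S)\le\AR(T)$. \quad \textup{(ii)} $\AR(\ang LT)=L\cdot\AR(T)$ for every integer $L\ge1$.
\end{lemma}

\begin{proof}
(i) Suppose the substitutions use powers of $\eps$ with exponents in $[-e,e]$. Their $k$-th powers turn $T^k$ into $S^k+O(\eps)$. Extracting the coefficient of $\eps^0$ writes $S^k$ as a sum of at most $(2ek+1)^2$ restrictions of $T^k$. Take ranks and $k$-th roots.

(ii) Only ``$\ge$'' needs proof, and we may assume $T\ne0$. Let $r=R(\ang{L^k}T^k)\ge L^k$ and $q=\lceil r/L^k\rceil\le 2r/L^k$. Then $\ang{L^k}\ang q\ge\ang{L^k}T^k$. Using this $j$ times gives $\ang{L^k}\ang q^j\ge\ang{L^k}T^{kj}\ge T^{kj}$. Letting $j\to\infty$ gives $\AR(T)^k\le q\le 2r/L^k$. Now take $k$-th roots and let $k\to\infty$.
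\end{proof}

\subsection{Matrix Multiplication Tensors}

Let $D_X(K)=x\sum_{j=1}^Ky_jz_j$, and define $D_Y(K)$ and $D_Z(K)$ symmetrically. Then $D_X(K)D_X(K')\cong D_X(KK')$, and the matrix multiplication tensor factors as
\[
\ang{n_1,n_2,n_3}=\sum_{i,j,k}x_{ij}y_{jk}z_{ki}\cong D_Y(n_1)D_Z(n_2)D_X(n_3).
\]
As usual, $\omega(e_1,e_2,e_3)$ is the infimum of all $\tau$ with $R(\ang{\lceil n^{e_1}\rceil,\lceil n^{e_2}\rceil,\lceil n^{e_3}\rceil})=O(n^\tau)$. By this definition it is nondecreasing in each argument and homogeneous of degree one. Counting outputs gives $\omega(1,\kappa,1)\ge2$. For positive integers $e_1,e_2,e_3,K$, padding $n$ to a power of $K$ (the case $K=1$ is trivial) gives
\begin{equation}\label{eq:omega}
\AR(\ang{K^{e_1},K^{e_2},K^{e_3}})=K^{\omega(e_1,e_2,e_3)} .
\end{equation}

\subsection{Polynomial Multiplication Tensors}

For positive integers $a,b,c$, let $i,j,k$ range over $0\le i<a$, $0\le j<b$, $0\le k<c$, and set
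\[
P_X(b,c)=\sum_{j,k}x_{j+k}\,y_j\,z_k,\qquad
P_Y(a,c)=\sum_{i,k}x_i\,y_{i+k}\,z_k,\qquad
P_Z(a,b)=\sum_{i,j}x_i\,y_j\,z_{i+j}.
\]
Let $V_d$ be the space of polynomials in $\F[t]$ of degree less than $d$. Then $P_Z(a,b)$ is the multiplication map $V_a\times V_b\to V_{a+b-1}$. The tensors $P_X$ and $P_Y$ arise from $P_Z$ by permuting the groups.

\begin{lemma}\label{lem:poly}
$\AR(P_Z(a,b))\le a+b-1$, and likewise for $P_X$ and $P_Y$.
\end{lemma}

\begin{proof}
Interpolate at the $a+b-1$ distinct points $1,\eps,\dots,\eps^{a+b-2}$ of $\F(\eps)$. This gives $fg=\sum_r f(\eps^r)g(\eps^r)\ell_r$ for all $f\in V_a$ and $g\in V_b$, with fixed $\ell_r\in\F(\eps)[t]$. Multiply by a polynomial $1+O(\eps)$ that clears all denominators other than powers of $\eps$. This shows $\ang{a+b-1}\degen P_Z(a,b)$.
\end{proof}

\subsection{Block Sums}

A tensor is a \emph{block sum} with blocks $T_0,\dots,T_{L-1}$ if it has the form $\sum_hT_h(\mathbf x,\mathbf y_h,\mathbf z_h)$, where the vectors of variables $\mathbf y_h$ are pairwise disjoint and so are the $\mathbf z_h$. All blocks share the $X$-variables $\mathbf x$. For example, $D_X(L)T$ is a block sum of $L$ copies of $T$. Any block can be discarded by a restriction. A product of block sums is a block sum, and its blocks are the products of one block from each factor.

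\section{Proof Outline}

Write $S\preceq T$ if $\AR(SU)\le\AR(TU)$ for every tensor $U$. Such inequalities can be multiplied: if $S\preceq T$ and $S'\preceq T'$, then $\AR(SS'U)\le\AR(TS'U)\le\AR(TT'U)$.

\begin{prop}[Exchange inequality]\label{prop:ex}
For positive integers $a,b,c$ and $m=a+b+c-1$,
\begin{align}
D_X(m+2)^2\,P_Z(a,b)\,P_Y(a,c)&\preceq D_X(m)^2\,P_Z(a,b+1)\,P_Y(a,c+1),\label{eq:X}\\
D_Y(m+2)^2\,P_Z(a,b)\,P_X(b,c)&\preceq D_Y(m)^2\,P_Z(a+1,b)\,P_X(b,c+1),\label{eq:Y}\\
D_Z(m+2)^2\,P_Y(a,c)\,P_X(b,c)&\preceq D_Z(m)^2\,P_Y(a+1,c)\,P_X(b+1,c).\label{eq:Z}
\end{align}
\end{prop}

Section~\ref{sec:global} derives Theorem~\ref{thm:main} from this proposition. Section~\ref{sec:ex} proves the proposition using the following lemma, which is proved in Section~\ref{sec:untwist}. The isomorphisms in the lemma may act on the shared variables $\mathbf x$ differently for different blocks.

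\begin{lemma}[Untwisting]\label{lem:untwist}
If $T$ is a block sum of $L$ blocks, each isomorphic to $S$, then $\AR(D_X(L)S)\le2\AR(T)$.
\end{lemma}

\section{Global Stage}\label{sec:global}

It suffices to prove Theorem~\ref{thm:main} for positive integers $u,v,w$. Rational values then follow by homogeneity, and real values by monotonicity and approximation from above. Let $s=u+v+w$ and $\Omega=\omega(wu,uv,vw)$, and define
\[
\Phi(a,b,c)=\bigl(P_X(b,c)^uP_Y(a,c)^vP_Z(a,b)^w\bigr)^s,\qquad
M(K)=\bigl(D_X(K)^{vw}D_Y(K)^{wu}D_Z(K)^{uv}\bigr)^2 .
\]
Note that $M(K)M(K')\cong M(KK')$. By Lemma~\ref{lem:poly} and \eqref{eq:omega},
\begin{equation}\label{eq:cost}
\AR(\Phi(a,b,c))\le(a+b+c)^{s^2},\qquad \AR(M(K))=K^{2\Omega}.
\end{equation}

\begin{claim}\label{cl:step}
Let $a,b,c,K$ be positive integers and $m=a+b+c-1$. For some triple $(a',b',c')$ among $(a+1,b,c)$, $(a,b+1,c)$ and $(a,b,c+1)$,
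\[
\AR\bigl(\Phi(a,b,c)\,M((m+2)K)\bigr)\le\AR\bigl(\Phi(a',b',c')\,M(mK)\bigr).
\]
\end{claim}

\begin{proof}
Raise \eqref{eq:X}, \eqref{eq:Y}, \eqref{eq:Z} to the powers $svw$, $swu$, $suv$ respectively and multiply them. Then multiply both sides by $\bigl(P_X(b,c)^{u^2}P_Y(a,c)^{v^2}P_Z(a,b)^{w^2}\bigr)^s$. The result is
\[
\Phi(a,b,c)^s\,M(m+2)^s\;\preceq\;\Phi(a+1,b,c)^u\,\Phi(a,b+1,c)^v\,\Phi(a,b,c+1)^w\,M(m)^s .
\]
Indeed, the $P_Z$ factors are $P_Z(a,b)^{s(wu+vw+w^2)}=P_Z(a,b)^{s^2w}$ on the left and
\[
P_Z(a+1,b)^{swu}\,P_Z(a,b+1)^{svw}\,P_Z(a,b)^{sw^2}
\]
on the right. The $P_X$ and $P_Y$ factors are symmetric.

Now take $U=M(K)^s$ in the definition of $\preceq$. The left side becomes the $s$-th power of $\Phi(a,b,c)M((m+2)K)$. The right side becomes a product of $s$ tensors of the form $\Phi(a',b',c')M(mK)$. Since $\AR$ is submultiplicative, the one with the largest asymptotic rank satisfies the claim.
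\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N\ge4$ and let $K_m=N!/(m(m+1))$ for $2\le m\le N-1$. For $m\le N-2$, the integer $K=N!/(m(m+1)(m+2))$ satisfies $K_m=(m+2)K$ and $K_{m+1}=mK$. So by Claim~\ref{cl:step} we can always increase one of $a,b,c$ without decreasing
\[
\AR\bigl(\Phi(a,b,c)\,M(K_{a+b+c-1})\bigr).
\]
Start at $(1,1,1)$, where $\Phi\cong\ang1$ and $K_2=N!/6$. Stop when $a+b+c=N$, where $K_{N-1}=(N-2)!$. By \eqref{eq:cost},
\[
(N!/6)^{2\Omega}\le N^{s^2}\bigl((N-2)!\bigr)^{2\Omega},\qquad\text{that is,}\qquad
\Bigl(\frac{N(N-1)}6\Bigr)^{2\Omega}\le N^{s^2}.
\]
Letting $N\to\infty$ gives $4\Omega\le s^2$.
\end{proof}

\section{Exchange Stage}\label{sec:ex}

This section proves Proposition~\ref{prop:ex}. Its three inequalities differ by permuting the groups, so we prove \eqref{eq:X}. Fix $a,b,c$ and $m=a+b+c-1$, and let $A=P_Z(a,b)$ and $B=P_Y(a,c)$.

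\subsection{Splitting into Blocks}

\begin{claim}\label{cl:split}
$D_X(m)P_Z(a,b+1)$ degenerates to a block sum of $m+1$ copies of $A$ and one copy of $B$.
\end{claim}

\begin{proof}
The given tensor is the map $V_a\times V_{b+1}^m\to V_{a+b}^m$ that multiplies each of $m$ polynomials by the same $f\in V_a$. For a tuple $p=(p_0,\dots,p_{m-1})$ of polynomials, let $\sigma(p)=\sum_rt^{-r}p_r$. For $1\le d<m$, consider the linear maps
\[
V_d^{m+1}\xrightarrow{\ \iota_d\ }V_{d+1}^m\xrightarrow{\ \pi_d\ }\F^{m-d},
\]
where
\[
\iota_d(g_0,\dots,g_m)=(tg_r-g_{r+1})_{0\le r<m},\qquad
\pi_d(p)=\bigl(\text{coefficient of $t^{-j}$ in $\sigma(p)$}\bigr)_{0\le j<m-d}.
\]
They form a short exact sequence:
\begin{itemize}
\item $\iota_d$ is injective. If $\iota_d(g)=0$ then $g_r=t^rg_0$ for all $r$, and $\deg g_m<m$ forces $g_0=0$.
\item $\pi_d$ is surjective, as tuples of constants show.
\item $\pi_d\iota_d=0$. The sum $\sigma(\iota_d(g))$ telescopes to $tg_0-t^{1-m}g_m$, in which every exponent is at least $1$ or at most $-(m-d)$.
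\item The dimensions add up: $(m+1)d+(m-d)=m(d+1)$.
\end{itemize}
Use $d=b$ for the input space and $d=a+b-1$ for the output space. Then $m-d$ equals $a+c-1$ and $c$ respectively. Multiplication by $f=\sum_{i<a}f_it^i$ commutes with the formulas for $\iota$ and $\sigma$, so
\[
f\cdot\iota_b(g)=\iota_{a+b-1}(fg),\qquad
\pi_{a+b-1}(fp)_k=\sum_{i<a}f_i\,\pi_b(p)_{i+k}\quad(0\le k<c).
\]
The first identity says that on the images of $\iota$, the map is $m+1$ copies of $A$. The second says that on the quotients, it is $B$. Hence, in bases adapted to the two exact sequences, multiplication by $f$ has the matrix
\[
\begin{pmatrix}I_{m+1}\otimes A(f)&E(f)\\0&B(f)\end{pmatrix}
\]
for some $E(f)$ linear in $f$. Here $A(f)$ and $B(f)$ are the matrices of $A$ and $B$ with first input $f$. Scale the second group of columns by $\eps$ and the second group of rows by $\eps^{-1}$. This replaces $E(f)$ by $\eps E(f)$ and changes nothing else.
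\end{proof}

\subsection{Pairing the Two Splittings}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Swap $Y$ with $Z$, and $b$ with $c$, in Claim~\ref{cl:split}. This shows that $D_X(m)P_Y(a,c+1)$ degenerates to a block sum of $m+1$ copies of $B$ and one copy of $A$. In each of the two splittings, call the single block \emph{exceptional}.

Let $T$ be the right side of \eqref{eq:X}, let $U$ be any tensor, and let $k\ge1$. Then $(TU)^k$ degenerates to a block sum whose blocks are indexed by pairs of words of length $k$, one word for each splitting, each over an alphabet of $m+2$ letters. If the two words contain $j$ and $j'$ exceptional letters, the block is isomorphic to $A^{k-j+j'}B^{k+j-j'}U^k$.

For some $j\in\{0,\dots,k\}$, at least $(m+2)^k/(k+1)$ words have exactly $j$ exceptional letters. Keep only the pairs in which both words do. This leaves $L\ge(m+2)^{2k}/(k+1)^2$ blocks, each isomorphic to $(ABU)^k$.

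We have $D_X((k+1)^2)D_X(L)\ge D_X(m+2)^{2k}$, and the first factor has rank at most $(k+1)^2$. So Lemmas~\ref{lem:basic}(i) and~\ref{lem:untwist} give
\[
\AR\bigl(D_X(m+2)^2ABU\bigr)^k\le(k+1)^2\,\AR\bigl(D_X(L)(ABU)^k\bigr)\le2(k+1)^2\,\AR(TU)^k .
\]
Take $k$-th roots and let $k\to\infty$.
\end{proof}

\section{Untwisting Blocks}\label{sec:untwist}

\begin{proof}[Proof of Lemma~\ref{lem:untwist}]
Write $T=\sum_{0\le h<L}T_h(\mathbf x,\mathbf y_h,\mathbf z_h)$. Then
\[
T\,P_Z(L,L)=\sum_{0\le h,i,j<L}T_h(\mathbf x_i,\ \mathbf y_{h,j},\ \mathbf z_{h,i+j}),
\]
where $\mathbf x_i$, $\mathbf y_{h,j}$, $\mathbf z_{h,l}$ are disjoint copies of $\mathbf x$, $\mathbf y_h$, $\mathbf z_h$. Scale $\mathbf x_i$ by $\eps^{i^2}$, scale $\mathbf y_{h,j}$ by $\eps^{h^2+2hj}$, and scale $\mathbf z_{h,l}$ by $\eps^{-2hl}$. The summand $(h,i,j)$ is multiplied by $\eps^{(i-h)^2}$, so
\[
T\,P_Z(L,L)\degen\sum_h\sum_jT_h(\mathbf x_h,\ \mathbf y_{h,j},\ \mathbf z_{h,h+j}).
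\]
The inner sum is isomorphic to $D_X(L)T_h\cong D_X(L)S$. Different values of $h$ now use disjoint variables in all three groups, so the whole sum is isomorphic to $\ang LD_X(L)S$. By Lemmas~\ref{lem:basic} and~\ref{lem:poly}, $L\cdot\AR(D_X(L)S)\le(2L-1)\,\AR(T)$.
\end{proof}

\section{Numerical Result}\label{sec:num}

For $\kappa>0$, take $u=v=\kappa$ and $w=1$ in Theorem~\ref{thm:main}. Since $\omega(\kappa,\kappa^2,\kappa)=\kappa\cdot\omega(1,\kappa,1)$,
\[
\omega(1,\kappa,1)\le\frac{(2\kappa+1)^2}{4\kappa}=1+\kappa+\frac1{4\kappa}.
\]
At $\kappa=1$ this gives $\omega\le9/4$. At $\kappa=1/2$ it gives $2$, so by monotonicity $\omega(1,\kappa,1)=2$ for all $\kappa\le1/2$. Thus $\alpha\ge1/2$. For $\kappa>1/2$ the bound is less than $1+2\kappa$, so $\mu\le1/2$. This proves \eqref{eq:old}.

The entries of Table~\ref{tab} are $2$ for $\kappa\le1/2$ and $1+\kappa+1/(4\kappa)$ otherwise. Each is at most the corresponding entry of \cite{VXXZ24}.

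\end{document}
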